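\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\brF}{\bar F}
\DeclareMathOperator{\dist}{dist}

\title[A criterion for the strong law]
{Global observables for random walks:\\ a criterion for the strong law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F15, 60G50; Secondary 37A40}
\keywords{Random walks, global observables, strong law of large numbers,
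series tests, stable laws.}

\begin{document}

\begin{abstract}
Let $S_n$ be a random walk on $\Z^d$ attracted, without centering, to a stable
law with positive density. We determine all bounded functions $F$ for which
$\frac1N\sum_{n=1}^N F(S_n)$ converges almost surely. The answer is a series
test on the dyadic cubes where the average of $F$ differs from the limit. For
walks with zero mean and finite variance the test is purely geometric and does
not depend on the step distribution. We also find, for walks with or without
drift, how far from the origin the averages of $F$ over cubes of side $L$ must
be controlled to guarantee the strong law. For zero mean and finite variance the
critical distance is $L\log\log L$. This replaces a sufficient condition of
Dolgopyat, Lenci and N\'andori by necessary and sufficient ones.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation.}
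When a dynamical system preserves an infinite measure, extensive quantities are
modelled by global observables \cite{L10}, that is, by bounded functions which
have an average over large volumes. Birkhoff's theorem does not say whether their
time averages converge to this space average (see \cite{LM18}), and the question
is already nontrivial for random walks.

For walks on the line with positive drift the subject is classical
\cite{St68, M73, BG82}; see also \cite{BR91} for related questions on Brownian
motion. Walks on $\Z^d$ attracted to a stable law were studied by Dolgopyat,
Lenci and N\'andori \cite{DLN}, who asked for the right spaces of observables.
They showed that, for centered walks of index $\alpha>1$, averaging over cubes
whose side is comparable to their distance from the origin gives the weak law
but not the strong law. They obtained the strong law from averaging over much
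smaller cubes, with a power gap between the side and the distance. To our
knowledge nothing sharper has been proved since. In the present paper we close
the gap: we decide, for each individual observable, whether the strong law holds.

\subsection{Results.}
Let $S_n=X_1+\dots+X_n$, where the $X_i$ are iid with values in $\Z^d$. We write
$|x|$ for the maximum norm. Two assumptions are in force throughout.
\begin{enumerate}
\item (aperiodicity) $|\E e^{i\langle\theta,X_1\rangle}|<1$ for
$\theta\notin2\pi\Z^d$.
\item (attraction) $(S_n-nv)/a_n\Rightarrow Y$, where $a_n\nearrow\infty$ and $Y$
is stable of index $\alpha\in(0,2]$ and not supported in a hyperplane. Here
$v=\E(X_1)$ if $\alpha>1$, and $v=0$ if $\alpha\le1$.
\end{enumerate}
Condition (1) follows from the non-degeneracy and aperiodicity assumptions of
\cite{DLN}. The attraction is \emph{normal} if $a_n=n^{1/\alpha}$. Let $g$ be the
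density of $Y$. It is positive everywhere if $\alpha\ge1$, and for $\alpha<1$ it
is positive everywhere as soon as $g(0)>0$, for instance in the symmetric case
\cite{T67, PV88}. The time needed for fluctuations of size $2^k$ is
$$t_k=\min\{n\ge1: a_n\ge 2^k\}.$$

Fix a bounded function $F:\Z^d\to\R$ and a number $\brF$, and put
$$T_N=\sum_{n=1}^N F(S_n),\qquad \brF_V=\frac1{|V|}\sum_{x\in V}F(x).$$
We say that \emph{the strong law holds} if $T_N/N\to\brF$ almost surely. By the
Hewitt--Savage law, this convergence has probability zero otherwise.

Let $\cD_k$ be the family of cubes $2^kz+\{0,\dots,2^k-1\}^d$, $z\in\Z^d$. Call a
cube $Q$ \emph{$\eps$-bad} if $|\brF_Q-\brF|>\eps$. Let $B_k(\eps)$ be the union
of the $\eps$-bad cubes of $\cD_k$, and define
$$\tau_k(\eps)=\inf\{n\ge0: S_n\in B_k(\eps)\},\qquad
\Lambda_k(\eps)=2^{-k}\dist(0,B_k(\eps)),$$
with $\inf\emptyset=\infty$ and $e^{-\infty}=0$. Our main result is the following
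test.

\begin{theorem}\label{ThTest}
Suppose that $v=0$ and that $g$ is positive everywhere. Then the following are
equivalent.

(a) The strong law holds.

(b) $\displaystyle\sum_N\frac1N\,\P\left(\left|\frac{T_N}N-\brF\right|>\eps\right)<\infty$
for all $\eps>0$.

(c) $\displaystyle\sum_k\E\exp\left(-\kappa\,\frac{\tau_k(\eps)}{t_k}\right)<\infty$
for all $\eps,\kappa>0$.
\end{theorem}

In the two basic cases the series in (c) can be evaluated, and the walk
disappears from the criterion.

\begin{theorem}\label{ThL2}
Suppose that $\E(X_1)=0$ and $\E|X_1|^2<\infty$. Then the strong law holds if and
only if
\begin{equation}\label{Gauss}
\sum_k e^{-\kappa\Lambda_k(\eps)}<\infty\quad\text{for all }\eps,\kappa>0.
\end{equation}
Moreover, \eqref{Gauss} is necessary for the strong law for every walk covered by
Theorem~\ref{ThTest}.
\end{theorem}

Thus all centered walks with finite variance have the same space of observables
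obeying the strong law, and no walk in Theorem \ref{ThTest} has a larger one.

\begin{theorem}\label{ThHeavy}
Suppose that $v=0$, $\alpha<2$, the attraction is normal, and
$\P(X_1=x)\,|x|^{d+\alpha}$ lies between two positive constants for large $|x|$.
Then the strong law holds if and only if, for all $\eps>0$,
$$\sum_k\ \sum_{\substack{Q\in\cD_k\\ Q\text{ is $\eps$-bad}}}
\left(1+\frac{\dist(0,Q)}{2^k}\right)^{-d-\alpha}<\infty.$$
\end{theorem}

We turn to spaces of the kind used in \cite{DLN}. Let
$\psi:[1,\infty)\to[1,\infty)$ be nondecreasing, with
$\sup_L\psi(2L)/\psi(L)<\infty$. Let $\bG(\psi)$ consist of the bounded $F$ for
which there is $\brF$ such that, for every $C$,
$$\lim_{L\to\infty}\ \sup\big\{|\brF_V-\brF|:\ V\text{ is a cube of side }L,\
\dist(0,V)\le CL\psi(L)\big\}=0.$$
For $\psi\equiv1$ this is the space $\bG_0$ of \cite{DLN}. The next theorem allows
a drift and does not require $g$ to be positive.

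\begin{theorem}\label{ThSpaces}
Suppose that the attraction is normal. The strong law holds for all
$F\in\bG(\psi)$ if and only if

(i) $\sum_k\exp\left(-C\,2^{(1-\alpha)k}\psi(2^k)\right)<\infty$ for some $C>0$,
in the case $v\ne0$, $d\ge2$;

(ii) $\sum_k\exp\left(-C\psi(2^k)\right)<\infty$ for some $C>0$, in the case
$v=0$, $\alpha=2$;

(iii) $\sum_k\psi(2^k)^{-\alpha}<\infty$, in the case $v=0$, $\alpha<2$.
\end{theorem}

Since $\psi$ is monotone, (ii) says that $\liminf\psi(L)/\log\log L>0$. In case
(i) the threshold is $\psi(L)=L^{\alpha-1}\log\log L$. In case (iii),
$\psi(L)=(\log L)^\beta$ works exactly when $\beta>1/\alpha$. In the remaining
case $v\neq0$, $d=1$, no condition on $\psi$ is needed \cite[Theorem 1.8]{DLN}.

Let $\bG_\gamma$ be the space of bounded $F$ whose averages over cubes of side
$L$, centered within distance $L^\gamma$ of the origin, tend uniformly to $\brF$.
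It is contained in $\bG(L^\delta)$ for $0\le\delta<\gamma-1$, and it contains
$\bG(L^\delta)$ for $\delta\ge\max(\gamma-1,0)$. Hence we get

\begin{corollary}\label{CorGamma}
Suppose that the attraction is normal. If $v=0$, the strong law holds on all of
$\bG_\gamma$ if and only if $\gamma>1$. If $v\ne0$ and $d\ge2$, it does so if and
only if $\gamma>\alpha$.
\end{corollary}

\begin{remark}
Theorem 1.3 of \cite{DLN} states the strong law in $\bG_\gamma$ for
$\gamma>1/\alpha$ when $v=0$, and for $\gamma>1$ when $v\ne0$. With $\bG_\gamma$
read as above, Corollary \ref{CorGamma} enlarges this range for $\alpha<1$, and
shows that it has to be corrected for $\alpha>1$. The proof in \cite{DLN} in
effect measures a cube by the time $L^\alpha$ needed to cross it. In that
normalization its ranges agree with the corollary. On either reading a power gap
is required there, and Theorem \ref{ThSpaces} removes it.
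\end{remark}

\begin{remark}
Theorem \ref{ThL2} extends to periodic walks whose steps generate $\Z^d$, such as
the simple random walk. Indeed, the lazy version of such a walk satisfies (1). It
stays at $S_0,S_1,\dots$ for iid geometric times $G_0,G_1,\dots$ of mean $2$, and
$\sum_{i\le n}(G_i-2)F(S_i)=o(n)$ almost surely. So the strong law holds for both
walks or for neither.
\end{remark}

\begin{remark}
Two ideas are taken from \cite{DLN}: cutting time into blocks on which the local
limit theorem averages $F$, and violating the strong law by first reaching a bad
region and then staying there. Condition (b) is the analogue of Spitzer's series
for iid sums \cite{Sp56}, and \eqref{Gauss} has the form of Prokhorov's criterion
\cite{P59}. The scale $L\log\log L$ is the ratio of the scales in the
Hartman--Wintner and Chung laws of the iterated logarithm, both of which are
attained by occupation measures (cf.\ \cite{DV77}). The main additional ingredient
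is the insertion inequality of \S\ref{SSInsert}. It lets us multiply the
probability of reaching a bad cube by the probability of a large deviation at the
next scale, although the deviation may happen first.
\end{remark}

\section{Preliminaries.}
After an affine change of $F$ we assume from now on that $\brF=0$ and $|F|\le1$.
We omit $\eps$ from $B_k,\tau_k,\Lambda_k$ when it is fixed. We write $\P_x,\E_x$
for the walk started at $x$, $p_n(x)=\P(S_n=x)$, and
$\cF_n=\sigma(X_1,\dots,X_n)$. Positive constants $c,C$ may change from line to
line. They may depend on parameters fixed earlier, but not on $k$ or $N$.

\subsection{Standard estimates.}
We use the following facts on domains of attraction \cite{R62, Fel}. The law of
$Y$ is strictly stable, and $g$ is continuous and vanishes at infinity. The
sequence $a_n$ is regularly varying of index $1/\alpha$, so $a_{t_k}\sim2^k$ and
$t_{k+1}/t_k\to2^\alpha$. Normal attraction means finite variance if $\alpha=2$,
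and it implies that $r^\alpha\P(|X_1|>r)$ has a finite positive limit if
$\alpha<2$. Finally, the local limit theorem states that
$\sup_x|a_n^dp_n(x)-g((x-nv)/a_n)|\to0$.

With $g_s(\xi)=s^{-d/\alpha}g(s^{-1/\alpha}\xi)$ we therefore have, for each
$\lambda\ge1$,
\begin{equation}\label{LLT}
\lim_{k\to\infty}\ \sup_{t_k/\lambda\le n\le\lambda t_k}\ \sup_x
\left|2^{kd}p_n(x)-g_{n/t_k}\big(2^{-k}(x-nv)\big)\right|=0.
\end{equation}
If $v=0$ and $g>0$, then for large $k$ this gives
\begin{equation}\label{Low}
p_n(x)\ge c_\lambda2^{-kd}\quad\text{for }t_k/\lambda\le n\le\lambda t_k,\quad
|x|\le\lambda2^k.
\end{equation}
For sums $Z_n$ of independent vectors, Etemadi's inequality \cite{E85} reads
$\P(\max_{n\le N}|Z_n|>3r)\le3\max_{n\le N}\P(|Z_n|>r)$. Together with tightness
it yields
\begin{equation}\label{Tight}
\lim_{\lambda\to\infty}\ \sup_k\ \P\Big(\max_{n\le t_k}|S_n-nv|>\lambda2^k\Big)=0.
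\end{equation}

\begin{lemma}\label{LmMax}
If $v=0$ and the attraction is normal, then
$\P(\max_{i\le n}|S_i|>r)\le Cnr^{-\alpha}$ for all $n,r\ge1$.
\end{lemma}

\begin{proof}
By \eqref{Tight} there is $\delta>0$ such that
$\P(\max_{i\le m}|S_i|\le r/2)\ge1/2$ for $m=\lfloor\delta r^\alpha\rfloor$. The
claim is trivial for $n>m$. For $n\le m$, call the probability in question $p$.
On the event just mentioned, none of $\lfloor m/n\rfloor$ disjoint blocks of $n$
steps contains a displacement larger than $r$. Hence
$(1-p)^{\lfloor m/n\rfloor}\ge1/2$, and $p\le1/\lfloor m/n\rfloor$.
\end{proof}

We also need a variant of the second Borel--Cantelli lemma.

\begin{lemma}\label{LmBC}
Let $(\cG_m)$ be a filtration, $L\ge1$, and $\sum q_m=\infty$ with $q_m\ge0$.
Suppose that for large $m$ we have $G_m\in\cG_m$, $E_m\in\cG_{m+L}$,
$\P(G_m)\ge3/4$, and $\P(E_m|\cG_m)\ge q_m$ on $G_m$. Then infinitely many $E_m$
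occur with positive probability.
\end{lemma}

\begin{proof}
Otherwise $\P(\bigcup_{m\ge m_0}E_m)\le1/4$ for some large $m_0$. Let
$N_m\in\cG_m$ be the event that no $E_j$ with $m_0\le j\le m-L$ occurs. Then
$\P(E_m\cap N_m)\ge q_m\P(G_m\cap N_m)\ge q_m/2$ for $m\ge m_0$. But each outcome
lies in at most $L$ of these sets $E_m\cap N_m$, so $\sum_{m\ge m_0}q_m\le2L$.
\end{proof}

Let $\tau_k^R$ be the first time $n\geq0$ at which $\dist(S_n,B_k)\le R2^k$. If
$v=0$ and $g>0$, then by \eqref{Low} the walk lies in $B_k$ at time
$\tau_k^R+t_k$ with conditional probability at least $c_{R+1}$. So for large $k$
\begin{equation}\label{Nbhd}
\E e^{-\kappa\tau_k^R/t_k}\le C(R,\kappa)\,\E e^{-\kappa\tau_k/t_k}.
\end{equation}

\subsection{Averaging over one block.}

\begin{lemma}\label{LmAve}
Let $0<\eps\le1/11$.

(a) There are $\ell,R,k_0$ such that, if $k\ge k_0$, $t=t_{k+\ell}$ and
$\dist(x,B_k)>R2^k+|v|t$, then $|\E_x(T_t)|\le6\eps t$.

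(b) Suppose that $v=0$ and $g>0$. For each $K$ there are $\ell,R,k_0$ such that,
for $k,t,x$ as in (a) and all $|y|\le K2^{k+\ell}$,
$$|\E_x(T_t\,|\,S_t=x+y)|\le6\eps t.$$
\end{lemma}

\begin{proof}
Put $j=k+\ell$ and let $\eps t\le n\le(1-\eps)t$. The relevant expectation of
$F(S_n)$ is $\sum_zF(x+z)w(z)$, where $w$ is a probability distribution:
$$w(z)=p_n(z)\ \text{ in (a)},\qquad
w(z)=\frac{p_n(z)\,p_{t-n}(y-z)}{p_t(y)}\ \text{ in (b)}.$$
By \eqref{LLT} and \eqref{Low}, $w\le Cp_n$ for large $j$. So by \eqref{Tight}
there is $R_0$, independent of $\ell$, such that
$w(\{|z-nv|>R_02^j\})\le\eps$.

Next, \eqref{LLT} gives $2^{jd}w(z)=\varphi(2^{-j}(z-nv))+o(1)$ uniformly as
$j\to\infty$. Here $\varphi(\xi)=g_s(\xi)$ in (a) and
$\varphi(\xi)=g_s(\xi)g_{1-s}(u-\xi)/g(u)$ in (b), with $s=n/t\in[\eps,1-\eps]$
and $u=2^{-j}y$, $|u|\le K$. These functions are uniformly equicontinuous. We can
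thus choose $\ell$, and then $k_0$, so that
$$|w(z)-w(z')|\le\eps\,(2R_0+2)^{-d}2^{-jd}\quad\text{whenever }|z-z'|\le2^k.$$

Take $R=R_02^\ell$. The cubes of $\cD_k$ which meet the ball of radius $R_02^j$
around $x+nv$ are not bad, and they contain at most $(2R_0+2)^d2^{jd}$ points.
Replacing $w(\cdot-x)$ by its mean on each of these cubes changes the sum by at
most $\eps$. After the replacement these cubes contribute at most $\eps$, and the
other points contribute at most $\eps$. Hence $|\sum_zF(x+z)w(z)|\le3\eps$. There
are at most $2\eps t+1\le3\eps t$ other values of $n$, and the lemma follows.
\end{proof}

\section{Sufficiency of the test.}
This section establishes the implications (c)$\Rightarrow$(b)$\Rightarrow$(a) of
Theorem \ref{ThTest}. We assume that $v=0$ and $g>0$.

\subsection{An insertion inequality.}\label{SSInsert}
Given $j$ and $K$, write the law $\mu$ of $S_{t_j}$ as $\mu_1+\mu_2$, where
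$\mu_1$ is its restriction to $\{|z|\le K2^j\}$. A block of $t_j$ consecutive steps
is \emph{short} if its total displacement lies in this ball, and \emph{long}
otherwise.

\begin{lemma}\label{LmLoop}
For each $\delta>0$ there are $K,K',j_0$ such that for $j\ge j_0$ and $m\ge0$,
$$\mu_2(\Z^d)\le\delta,\qquad
\mu_1^{*m}(\{|z|\le K'2^j\})\ge\tfrac12e^{-\delta m}.$$
\end{lemma}

\begin{proof}
Let $b=\min_{|\xi|\le2}g(\xi)$, and fix an integer $M_0\ge1$ with
$bM_0^{-d/\alpha}\ge2e^{-\delta M_0}$. By \eqref{LLT}, for large $j$ and
$|x|\le2^j$,
$$\P_x(|S_{M_0t_j}|\le2^j)\ge bM_0^{-d/\alpha}\ge2e^{-\delta M_0}.$$
By \eqref{Tight} we can choose $K$ with
$M_0\,\mu_2(\Z^d)\le\min(\delta,e^{-\delta M_0},1/2)$ for all $j$. Then, with
probability at least $e^{-\delta M_0}$, the walk from $x$ makes $M_0$ short blocks
and ends in $\{|z|\le2^j\}$. Apply this $\lfloor m/M_0\rfloor$ times. The remaining
blocks, fewer than $M_0$, are all short with probability at least $1/2$. This
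proves the claim with $K'=1+M_0K$.
\end{proof}

\begin{lemma}\label{LmInsert}
Let $\delta,K,K'$ be as above, $j\ge j_0$ and $t=t_j$. For $A\subset\Z^d$ let
$A^+=\{x:\dist(x,A)\le K'2^j\}$. Let $J$ be the number of long blocks among the
first $m$, and let $V$ be the event that the walk visits $A$ during
$[mt,(m+1)t]$. Then
$$\E(2^J1_V)\le2e^{\delta m}\,\P\big(S_n\in A^+\text{ for some }n\le(2m+1)t\big).$$
\end{lemma}

\begin{proof}
Let $h(y)$ and $h^+(y)$ be the probabilities that the walk from $y$ visits $A$,
respectively $A^+$, during $[0,t]$. With $\nu=\mu_1+2\mu_2$ we have
$\E(2^J1_V)=\sum_y\nu^{*m}(y)h(y)$. The key point is that convolution is
commutative, so
$$\mu*\mu\ \ge\ \mu_1*\mu_1+2\mu_1*\mu_2=\mu_1*\nu,
\qquad\text{and hence}\qquad\mu^{*2m}\ge\mu_1^{*m}*\nu^{*m}.$$
Also $h^+(y+z)\ge h(y)$ for $|z|\le K'2^j$. The probability in the statement is
therefore at least
$$\sum_x\mu^{*2m}(x)h^+(x)\ \ge\
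\mu_1^{*m}(\{|z|\le K'2^j\})\sum_y\nu^{*m}(y)h(y).$$
Now apply Lemma \ref{LmLoop}.
\end{proof}

\subsection{The deviation bound.}

\begin{proposition}\label{PrDev}
For $0<\eps\le1/11$ there are $c,C,R'$ such that for large $N$
$$\P(|T_N|>12\eps N)\le Ce^{-cN}+
C\sum_{k:\,t_k\le N}e^{-2cN/t_k}\,\P(\tau_k^{R'}\le4N).$$
\end{proposition}

\begin{proof}
Take $K,K',j_0$ from Lemma \ref{LmLoop} with $\delta=\eps/4$. Then take $\ell,R$
and $k_0\ge j_0$ from Lemma \ref{LmAve}(b), and set $R'=R+2^{\ell+1}K'$. Denote
$$D=\{|T_N|>12\eps N\},\qquad H_k=\{\tau_k^R\le N\},$$
and let $k(N)$ be the largest $k$ with $t_{k+\ell}\le\eps N$. The probability
space is covered by the events
$$H_{k_0}^c,\qquad H_{k-1}\setminus H_k\ \ (k_0<k\le k(N)),\qquad H_{k(N)}.$$
Since $N\le Ct_{k(N)}$, the probability of the last event is bounded by a constant
times the term $k=k(N)$ of the sum.

Fix $k\in[k_0,k(N)]$, and put $t=t_{k+\ell}$ and $M=\lceil N/t\rceil$. Then
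$\eps M\ge1$ and $Mt\le2N$. Split $[0,Mt]$ into $M$ blocks of length $t$, and let
$Y_i=(T_{it}-T_{(i-1)t})/t\in[-1,1]$. On $D$ we have
$$\Big|\sum_{i=1}^MY_i\Big|\ge\frac{11\eps N}t\ge11\eps(M-1)\ge10\eps M.$$
Call a block \emph{regular} if it is short and starts at distance more than $R2^k$
from $B_k$. Given the skeleton $(S_{it})_{i\le M}$, the blocks are independent
bridges, and we know which of them are regular. By Lemma \ref{LmAve}(b), the
conditional mean of $Y_i$ is at most $6\eps$ in absolute value for a regular block.

Fix $i\le M$. Let $J_i$ be the number of long blocks other than the $i$-th, and
let $W_i$ be the sum of $Y_{i'}$ over the regular blocks $i'\ne i$. On $H_k^c$
every short block is regular. So $|W_i|\ge8\eps M$ on
$D\cap H_k^c\cap\{J_i\le\eps M\}$. Conditionally on the skeleton and on the whole
$i$-th block, Hoeffding's inequality \cite{H63} bounds the probability of
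$|W_i|\ge8\eps M$ by $2e^{-2\eps^2M}$. Thus, for any event $V$ determined by the
skeleton and the $i$-th block,
\begin{equation}\label{Split}
\P(D\cap H_k^c\cap V)\le2e^{-2\eps^2M}\P(V)+2^{-\eps M}\,\E(2^{J_i}1_V).
\end{equation}
Note that $2^{-\eps M}e^{\delta M}\le e^{-2\eps^2M}$.

For $k=k_0$ take $V$ to be the whole space. Since $\E2^{J_i}\le(1+\delta)^M$, we
get $\P(D\cap H_{k_0}^c)\le3e^{-2\eps^2M}\le3e^{-cN}$.

For $k>k_0$, let $V_i$ be the event that the walk comes within $R2^{k-1}$ of
$B_{k-1}$ during $[(i-1)t,it]$. Then $H_{k-1}\subset\bigcup_{i\le M}V_i$ and
$\P(V_i)\le\P(\tau_{k-1}^{R'}\le4N)$. The blocks after the $i$-th are independent
of the first $i$ blocks, and they contribute to $\E(2^{J_i}1_{V_i})$ a factor at
most $e^{\delta(M-i)}$. Lemma \ref{LmInsert}, with $m=i-1$ and $j=k+\ell$, handles
the others. Hence
$$\E(2^{J_i}1_{V_i})\le2e^{\delta M}\,\P(\tau_{k-1}^{R'}\le4N).$$
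Summing \eqref{Split} over $i$ we obtain
$$\P\big(D\cap(H_{k-1}\setminus H_k)\big)\le
4Me^{-2\eps^2M}\,\P(\tau_{k-1}^{R'}\le4N).$$
As $M$ is at least a constant multiple of $N/t_{k-1}$, the proposition follows.
\end{proof}

\subsection{Conclusion of the proof.}
For each $k$ we have
$$\sum_{N\ge t_k}\frac1Ne^{-2cN/t_k}1_{\{\tau_k^{R'}\le4N\}}
\le e^{-c\tau_k^{R'}/(4t_k)}\sum_{N\ge t_k}\frac{e^{-cN/t_k}}{t_k}
\le Ce^{-c\tau_k^{R'}/(4t_k)}.$$
So Proposition \ref{PrDev} and \eqref{Nbhd} show that (c) implies (b).

Assume (b) and let $0<\eps<1$. Then $\sum_nn^{-1}1_{\{|T_n|>\eps n\}}$ converges
almost surely. If $|T_N|>3\eps N$, then $|T_n|>\eps n$ for all
$N\le n\le(1+\eps)N$, and these $n$ contribute at least $\eps/2$ to the series.
This can happen only for finitely many $N$, which proves (a).

\section{Necessity of the test.}
We now show that (a) implies (c) in Theorem \ref{ThTest}. Again $v=0$ and $g>0$.

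\subsection{Trapping in a bad cube.}

\begin{lemma}\label{LmTrap}
For $0<\eps<1$ there are $p\in(0,1)$ and integers $s_k\in[ct_k,Ct_k]$ with the
following property. If $k$ is large, $Q\in\cD_k$ is $\eps$-bad and
$\dist(x,Q)\le2^k$, then
$$\P_x\big(|T_{Ms_k}|\ge\eps Ms_k/8\big)\ge p^M\quad\text{for all }M\ge1.$$
\end{lemma}

\begin{proof}
We may assume that $\brF_Q>\eps$. Let $\P_Q$ refer to the walk started from the
uniform distribution on $Q$. Translating this distribution by $z$ moves a mass at
most $\min(1,d|z|2^{-k})$ out of $Q$. By \eqref{Tight} we can fix $\ell$ so that,
with $u=t_{k-\ell}$,
$$\E\min(1,d|S_n|2^{-k})\le\eps/8\quad\text{for all }n\le u.$$
Then $\E_QF(S_n)\ge\brF_Q-\eps/4$ for $n\le u$, so $\E_QT_u\ge3\eps u/4$. Since
$T_u\le u$, it follows that $\P_Q(T_u\ge\eps u/4)\ge\eps/2$. Also
$\P_Q(S_u\notin Q)\le\eps/8$. Therefore
$$\P_Q(T_u\ge\eps u/4,\ S_u\in Q)\ge3\eps/8.$$

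Let $u'=\lfloor\eps u/16\rfloor$ and $s_k=u'+u$. By \eqref{Low}, the law of
$S_{u'}$ under $\P_x$ dominates a constant multiple of the uniform distribution on
$Q$. The first $u'$ steps contribute at least $-u'$ to the Birkhoff sum, and
$\eps u/4-u'\ge\eps s_k/8$. Hence
$\P_x(T_{s_k}\ge\eps s_k/8,\ S_{s_k}\in Q)\ge p$ for a constant $p>0$. It remains
to iterate $M$ times.
\end{proof}

\subsection{Conclusion of the proof.}
Suppose that the series in (c) diverges for some $\eps,\kappa$. Then $\eps<1$.
Since $t_m/t_{m-1}$ is bounded, there is $b>0$ such that
$$\E e^{-\kappa\tau_k/t_k}\le C\sum_{m\ge k}e^{-4bt_m/t_k}\,\P(\tau_k\le t_m).$$
Fix $k_0$ so large that Lemma \ref{LmTrap} applies for $k\ge k_0$. Sum over
$k\ge k_0$ and exchange the order of summation. The sums
$\sum_{k\le m}e^{-2bt_m/t_k}$ are bounded in $m$. So we can select
$k=k(m)\in[k_0,m]$ in such a way that
\begin{equation}\label{Div}
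\sum_me^{-2bt_m/t_{k(m)}}\,\P(\tau_{k(m)}\le t_m)=\infty.
\end{equation}

By \eqref{Tight} there is $K$ such that $G_m=\{|S_{t_m}|\le K2^m\}$ has
probability at least $3/4$. Let $m$ be large, $k=k(m)$ and
$M=\lceil\eta t_m/s_k\rceil$, where $\eta>0$ is fixed so small that
$p^M\ge p\,e^{-bt_m/t_k}$. Condition on $\cF_{t_m}$, assume $G_m$, and ask the walk
to do three things in turn.

\emph{Step 1:} to satisfy $|S_{2t_m}|\le2^k$. By \eqref{Low} this has probability
at least $c2^{(k-m)d}$. This is at least $ce^{-bt_m/t_k}$, because $t_m/t_k$ grows
exponentially in $m-k$.

\emph{Step 2:} to come within $2^k$ of $B_k$ in at most $t_m$ further steps. By
translation invariance this has probability at least $\P(\tau_k\le t_m)$.

\emph{Step 3:} to realize, from that moment on, the event of Lemma \ref{LmTrap}.
This has probability at least $p^M$.

Together the three steps imply the event
$$E_m=\{|T_{n'}-T_n|\ge\eps\eta t_m/8\ \text{ for some }n\le n'\le C_1t_m\},$$
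where $C_1$ is a constant. By the strong Markov property,
$$\P(E_m|\cF_{t_m})\ge c\,e^{-2bt_m/t_k}\,\P(\tau_k\le t_m)\quad\text{on }G_m.$$
Moreover $E_m\in\cF_{t_{m+L}}$ for a fixed $L$ and all large $m$. By \eqref{Div}
and Lemma \ref{LmBC}, infinitely many $E_m$ occur with positive probability. This
is incompatible with $T_N/N\to0$, which would give $\max_{n\le N}|T_n|=o(N)$.
Theorem \ref{ThTest} is proved.

\section{Explicit forms of the test.}

\subsection{Proof of Theorem \ref{ThL2}.}
We first derive \eqref{Gauss} from condition (c), for any walk in
Theorem~\ref{ThTest}. Fix $\ell$, let $j=k+\ell$, and suppose that
$B_k\neq\emptyset$. Take $z\in B_k$ with $|z|=2^k\Lambda_k$, and let
$M=\lceil2^{-\ell}\Lambda_k\rceil$. Choose points $0=z_0,z_1,\dots,z_M=z$ of $\R^d$
with $|z_{i+1}-z_i|\le2^j$. By \eqref{Low} there is $p_0\in(0,1)$, independent of
$\ell$, such that for large $j$
$$\P_x(|S_{t_j}-z_{i+1}|\le2^j)\ge p_0\quad\text{whenever }|x-z_i|\le2^j.$$
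Hence $\P(\tau_k^R\le Mt_j)\ge p_0^M$ with $R=2^\ell$. Put $A=1-\log p_0$ and
$\kappa=\inf_kt_k/t_{k+\ell}>0$. Then
$$\E e^{-\kappa\tau_k^R/t_k}\ge e^{-AM}\ge e^{-A}\exp(-A2^{-\ell}\Lambda_k).$$
By (c) and \eqref{Nbhd} the right side is summable. Since $\ell$ is arbitrary,
\eqref{Gauss} follows.

Conversely, let $\E(X_1)=0$ and $\sigma^2=\E|X_1|^2<\infty$. Then $g$ is Gaussian,
and we may take $a_n=\sqrt n$, $t_k=4^k$. Fix $\kappa>0$. Let $\zeta_k$ be the
first $n$ with $|X_n|>2^k$. We have
$$\sum_k\E e^{-\kappa\zeta_k/4^k}\le\sum_k\frac{4^k}\kappa\,\P(|X_1|>2^k)<\infty.$$
Let $S_n'$ be the walk with steps $X_n1_{\{|X_n|\le2^k\}}$, and let $\rho_k$ be the
first $n\ge0$ with $|S_n'|\ge2^k\Lambda_k$. Then $\tau_k\ge\min(\zeta_k,\rho_k)$.

Let $\xi$ be plus or minus a coordinate of a truncated step. Then $|\xi|\le2^k$,
$|\E\xi|\le\sigma^22^{-k}$ and $\E\xi^2\le\sigma^2$. Take
$\lambda=\min(1,\kappa/(2\sigma^2))$. Since $e^u\le1+u+u^2$ for $|u|\le1$,
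$$\E\exp(\lambda2^{-k}\xi)\le1+2\lambda\sigma^24^{-k}\le\exp(\kappa4^{-k}).$$
So, for each coordinate $S'_{n,i}$ and each sign,
$\exp(\pm\lambda2^{-k}S'_{n,i}-\kappa4^{-k}n)$ is a supermartingale. Stopping the
sum of these $2d$ supermartingales at $\rho_k$ gives
$\E e^{-\kappa\rho_k/4^k}\le2d\,e^{-\lambda\Lambda_k}$. Thus \eqref{Gauss} implies
(c), and Theorem \ref{ThTest} completes the proof.

\subsection{Proof of Theorem \ref{ThHeavy}.}
We use the usual one-large-jump estimates. Here $t_k=\lceil2^{\alpha k}\rceil$,
and $k$ is assumed large. For $Q\in\cD_k$ put $\lambda_Q=1+2^{-k}\dist(0,Q)$.

Choose $K$ with $\P(\max_{n\le t_k}|S_n|\le K2^k)\ge1/2$, and let $|x|>4K2^k$. For
$i\le t_k$, consider the event that $S_{t_k}=x$ and that the walk formed by the
first $t_k$ steps with the $i$-th one deleted stays within $K2^k$ of the origin.
Its probability is at least $c|x|^{-d-\alpha}$. These events are disjoint, since on
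the $i$-th of them $X_i$ is the only step larger than $2K2^k$. Hence
$p_{t_k}(x)\ge ct_k|x|^{-d-\alpha}$. By \eqref{LLT}, $g(\xi)>0$ for $|\xi|>4K$, and
so $g=g_{1/2}*g_{1/2}$ is positive everywhere. Thus Theorem \ref{ThTest} applies.
Using \eqref{Low} for $|x|\le4K2^k$, we also obtain
\begin{equation}\label{HLow}
\P(S_{t_k}\in Q)\ge c\lambda_Q^{-d-\alpha}\quad\text{for all }Q\in\cD_k.
\end{equation}

Next we claim that, with $q=\lceil1+d/\alpha\rceil$,
\begin{equation}\label{HUp}
\P(S_{Mt_k}\in Q)\le CM^q\lambda_Q^{-d-\alpha}\quad\text{for all }M\ge1.
\end{equation}
We may assume that $\lambda_Q>2$. Let $n=Mt_k$ and $r=\dist(0,Q)/(2q)$, so that
$r\ge c2^k\lambda_Q$. Conditioning on all steps but one, we see that the
probability that $S_n\in Q$ and some step exceeds $r$ is at most
$$n|Q|\sup_{|x|>r}\P(X_1=x)\le CM\lambda_Q^{-d-\alpha}.$$
If no step exceeds $r$, then on each exit from a ball of radius $r$ the walk is
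within $2r$ of the center. To reach $Q$ it must make $q$ successive such exits,
each in at most $n$ steps. By Lemma \ref{LmMax} and the strong Markov property,
this has probability at most $(Cnr^{-\alpha})^q\le CM^q\lambda_Q^{-q\alpha}$. This
proves \eqref{HUp}.

Finally, suppose that $(M-2)t_k\le\tau_k<(M-1)t_k$. By \eqref{Low}, with
conditional probability at least $c$ the walk is in the same bad cube at time
$Mt_k$. Therefore
$$e^{-\kappa}\,\P(S_{t_k}\in B_k)\le\E e^{-\kappa\tau_k/t_k}\le
C\sum_{M\ge2}e^{-\kappa M}\,\P(S_{Mt_k}\in B_k).$$
By \eqref{HLow} and \eqref{HUp}, the middle term is comparable to the sum of
$\lambda_Q^{-d-\alpha}$ over the bad $Q\in\cD_k$. This sum is finite for each single
$k$, so the theorem follows from Theorem~\ref{ThTest}.

\section{The strong law in $\bG(\psi)$.}
It remains to prove Theorem \ref{ThSpaces}. We write $\psi_k=\psi(2^k)$, and recall
that now $t_k=\lceil2^{\alpha k}\rceil$.

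\subsection{Sufficiency.}
If $F\in\bG(\psi)$, then $\Lambda_k(\eps)/\psi_k\to\infty$ for every $\eps$. So case
(ii) follows from Theorem \ref{ThL2}.

In cases (i) and (iii), fix $\eps\le1/11$ and take $\ell,R$ from Lemma
\ref{LmAve}(a). Put
$$s_k=t_{k+\ell},\qquad r_k=\Gamma2^k\psi_k,\qquad\sigma_k=\min\{n:|S_n|>r_k\},$$
where the constant $\Gamma\ge1$ is specified below. In case (i), convergence of the
series forces $s_k=o(r_k)$. So in both cases Lemma \ref{LmAve}(a) provides $k_0$
such that $|\E_xT_{s_k}|\le6\eps s_k$ for $k\ge k_0$ and $|x|\le r_k$. For $k>k_0$
let
$$Z_k=\max_{\sigma_{k-1}\le n\le\sigma_k}
\Big(|T_n-T_{\sigma_{k-1}}|-7\eps(n-\sigma_{k-1})\Big)\ \ge0.$$
Then, for $\sigma_{k-1}\le N<\sigma_k$,
\begin{equation}\label{Chain}
|T_N|\le|T_{\sigma_{k_0}}|+7\eps N+\sum_{k_0<j\le k}Z_j.
\end{equation}

Cut the time after $\sigma_{k-1}$ into blocks of length $s_k$, and let $Y_i$ be the
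average of $F(S_n)$ over the $i$-th block. If this block starts before $\sigma_k$,
Hoeffding's lemma bounds the conditional expectation of $e^{\pm2\eps Y_i}$, given
the past, by $e^{12\eps^2+2\eps^2}$. Hence, for each sign,
$\exp(2\eps\sum_{i\le m}(\pm Y_i-7\eps))$ is a supermartingale in $m$, if only the
blocks starting before $\sigma_k$ are counted. An incomplete block adds at most
$s_k$ to $Z_k$. The maximal inequality for positive supermartingales gives
\begin{equation}\label{ZTail}
\P\big(Z_k>(u+1)s_k\,\big|\,\cF_{\sigma_{k-1}}\big)\le2e^{-2\eps u}
\end{equation}
for every $\cF_{\sigma_{k-1}}$-measurable $u\ge0$.

\emph{Case (i).} Take $u=\eps r_{k-1}/s_k$. For $\Gamma$ large enough the right
side of \eqref{ZTail} is summable, by hypothesis. So almost surely
$Z_k\le2\eps r_{k-1}$ for large $k$. Since $r_{j+1}\ge2r_j$, the sum in
\eqref{Chain} is at most $4\eps r_{k-1}+O(1)$. The law of large numbers gives
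$r_{k-1}\sim|v|\sigma_{k-1}$. Hence $\limsup|T_N|/N\le(7+4|v|)\eps$.

\emph{Case (iii).} Take $\Gamma=1$ and put $\xi_k=\sigma_{k-1}/s_k$. By Lemma
\ref{LmMax}, $\P(\xi_k\le y)\le Cy\psi_{k-1}^{-\alpha}$ for all $y>0$. It follows
that $\xi_k\to\infty$ almost surely, and that
$\sum_k\E e^{-2\eps\sqrt{\xi_k}}<\infty$. By \eqref{ZTail} with $u=\sqrt{\xi_k}$,
almost surely $Z_k\le2\sqrt{\sigma_{k-1}s_k}$ for large $k$. Since $s_k$ grows
geometrically, the sum in \eqref{Chain} is at most
$C\sqrt{\sigma_{k-1}s_k}+O(1)=o(\sigma_{k-1})$. Hence $\limsup|T_N|/N\le7\eps$.

In both cases $\eps$ is arbitrary, so the strong law holds.

\subsection{Counterexamples.}
Suppose that the condition of Theorem \ref{ThSpaces} fails. There is a sequence
$1\le\omega_k\nearrow\infty$ such that it still fails with $\omega_k\psi_k$ in place
of $\psi_k$. Indeed, split the indices into consecutive finite groups so that the
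$n$-th group contributes at least $1$ to the series with $C=n^2$ (in case (iii), to
the series with $n\psi_k$ in place of $\psi_k$). Then set $\omega_k=n$ on that
group.

Let $R_k=\omega_k2^k\psi_k$, so that $R_{k+1}\ge2R_k$, and let
$A_k=\{R_k\le|x|<R_{k+1}\}$. Fix a Euclidean unit vector $e$ orthogonal to $v$.
Define
$$\Phi(x)=\exp\big(i\,2^{-k}\langle e,x\rangle\big)\ \text{ for }x\in A_k,\qquad
\Phi(x)=0\ \text{ for }|x|<R_0.$$

\begin{lemma}
The real and imaginary parts of $\Phi$ belong to $\bG(\psi)$ and have average $0$.
\end{lemma}

\begin{proof}
Let $V$ be a cube of side $L$ with $\dist(0,V)\le C_0L\psi(L)$. The set $V\cap A_k$
is a difference of two boxes with sides at most $L$. Summing a geometric
progression along a coordinate in which $e$ does not vanish, we get
$|\sum_{V\cap A_k}\Phi|\le C2^kL^{d-1}$. If $V$ meets $A_k$, then
$R_k\le(C_0+1)L\psi(L)$. On the other hand, $2^k\ge\delta L\ge1$ implies
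$R_k\ge c_\delta\,\omega_kL\psi(L)$, by the doubling property of $\psi$. As
$\omega_k\to\infty$, the cube meets only annuli with $2^k=o(L)$, uniformly in $V$.
Thus $\sum_V\Phi=o(L^d)$.
\end{proof}

We show that the strong law fails for at least one of these two functions. We shall
use the fact that an average of unit complex numbers, whose arguments lie within
$1/2$ of a fixed angle, has modulus at least $1/2$.

\emph{Case (ii).} Fix $\ell\ge2$ with $d2^{-\ell}\le1/2$. For large $k$, the annulus
$A_k$ contains a cube of $\cD_{k-\ell}$ within distance $2R_k$ of the origin. The
average of $\Phi$ over this cube has modulus at least $1/2$. So for one of the two
functions, $\Lambda_{k-\ell}(1/3)\le2^{\ell+1}\omega_k\psi_k$. Therefore
\eqref{Gauss} fails for at least one of them, and Theorem \ref{ThL2} applies.

\emph{Case (i).} Let $W_n=\langle e,S_n\rangle=\langle e,S_n-nv\rangle$. Since
$\alpha>1$, the variable $\langle e,Y\rangle$ has mean zero and takes both signs. So
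there is $p>0$ such that $\P(W_u\ge0)$ and $\P(W_u\le0)$ are at least $2p$ for large
$u$. By \eqref{Tight}, fix $\ell$ such that
$\P(\max_{n\le u}|W_n|>2^{k-2})\le p$ for $u=t_{k-\ell}$. Then, from any point of
$[-2^{k-2},2^{k-2}]$, with probability at least $p$ the process $W$ is back in this
interval after $u$ steps without having left $[-2^{k-1},2^{k-1}]$. Iterating, we
find for large $k$ and all $m$ that
\begin{equation}\label{Small}
\P\Big(\max_{n\le m}|W_n|\le2^{k-1}\Big)\ge p\,e^{-Cm/t_k}.
\end{equation}

Let $I_k$ be the set of integers in $[1.2R_k/|v|,\,1.8R_k/|v|]$. Let $E_k$ be the
event that during $I_k$ the process $W$ stays within $2^{k-1}$ of its value at the
start of $I_k$. The $I_k$ are disjoint, so the $E_k$ are independent. By
\eqref{Small} and the choice of $\omega_k$, we have $\sum\P(E_k)=\infty$. Thus
infinitely many $E_k$ occur almost surely. By the law of large numbers, $S_n\in A_k$
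for all $n\in I_k$ once $k$ is large. For such $k$, the event $E_k$ gives
$|\sum_{n\in I_k}\Phi(S_n)|\ge|I_k|/2$. So $N^{-1}\sum_{n\le N}\Phi(S_n)$ does not
tend to $0$.

\emph{Case (iii).} By Lemma \ref{LmMax}, fix $\ell$ such that for large $k$ the
number $u=t_{k-\ell}$ satisfies $2u\le t_k$ and
$\P(\max_{n\le2u}|S_n|\le2^k/(4d))\ge1/2$. For $t_k<i\le t_k+u$, consider the event
that $\frac54R_k\le|X_i|\le\frac74R_k$ and that the walk formed by the other steps
with indices in $(t_k,t_k+2u]$ stays within $2^k/(4d)$ of its starting point. These
events are disjoint and independent of $\cF_{t_k}$. Their union $U_k$ satisfies
$$\P(U_k)\ge c\,uR_k^{-\alpha}\ge c\,(\omega_k\psi_k)^{-\alpha},$$
and the right side is not summable.

Let $G_k=\{|S_{t_k}|\le R_k/8\}$. Then $\P(G_k)\to1$, because $R_k/2^k\to\infty$. On
$G_k\cap U_k$, for large $k$, all the points $S_n$ with $t_k+u<n\le t_k+2u$ lie in
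$A_k$ and within $2^k/(4d)$ of $S_{t_k}+X_i$. Consequently
$$\Big|\sum_{t_k+u<n\le t_k+2u}\Phi(S_n)\Big|\ge\frac u2\ge ct_k.$$
Apply Lemma \ref{LmBC} with $\cG_k=\cF_{t_k}$ and $E_k=G_k\cap U_k$. With positive
probability the last inequality holds for infinitely many $k$, and then
$N^{-1}\sum_{n\le N}\Phi(S_n)$ does not tend to $0$. This finishes the proof of
Theorem \ref{ThSpaces}.

\section{Conclusions.}
For walks without drift whose limiting density is positive, the strong law is
decided by how soon the walk reaches a cube on which $F$ has the wrong average,
compared with the time needed to cross that cube. With finite variance only the
nearest bad cube of each size matters. With regular heavy tails every bad cube
matters, because each can be reached in one jump.

Two classes of walks are covered by Theorem \ref{ThSpaces} but not by Theorem
\ref{ThTest}: walks with drift in dimension at least two, and walks of index
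$\alpha<1$ whose limiting density vanishes at the origin. For them we have found the
optimal spaces $\bG(\psi)$, but not a test for an individual observable. Both Lemma
\ref{LmLoop} and Lemma \ref{LmTrap} need the walk to return near its starting point
at a small cost, which these walks cannot do. We have also not addressed the rates of
convergence studied in \cite[Theorem 1.4]{DLN}. It would be interesting to know
whether a similar test decides when $T_N-N\brF=o(N^\rho)$ for a given $\rho<1$.

\end{document}
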